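\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\ev}{\mathbf{ev}}
\newcommand{\dm}{\mathbf{d}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ds}[2]{\tfrac{\partial #1}{\partial x}(#2)}
\newcommand{\ax}[1]{\textbf{[C$\partial$.#1]}}
\newcommand{\axL}{\textbf{[$\partial\lambda$.1]}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\dn}{\operatorname{dn}}

\title{Soundness of the Difference $\lambda$-Calculus:\\
A Proof from Two Derivatives}
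\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez-Picallo and Ong introduced the difference $\lambda$-calculus and
gave it a sound interpretation in difference $\lambda$-categories. We give a
short proof of soundness from the axioms. Application and differential
application are interpreted by two fixed morphisms, and differential
substitution is the chain rule for these morphisms. We also find that the
infinitesimal extension of every difference $\lambda$-category is
idempotent. A separate argument covers conversions through untypable terms
and the choice of typing derivations, which the original statement allows
but its proof does not address.
\end{abstract}

\section{Introduction}

Cartesian difference categories \cite{AL} place derivatives and finite
differences under one set of axioms. Alvarez-Picallo and Ong \cite{AO} gave
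their closed version a language, the difference $\lambda$-calculus, which
generalises the differential $\lambda$-calculus of Ehrhard and Regnier
\cite{ER}. The theorem that ties the language to the categories is soundness
\cite[Section~6]{AO}: convertible terms of the same type denote the same
morphism in every difference $\lambda$-category.

The proof in \cite{AO} and in the thesis \cite{Thesis} is the only one we
know of. It adapts an argument of Bucciarelli, Ehrhard and Manzonetto
\cite{BEM}. One introduces a differential composition $\star$ of morphisms
and three identities describing its interaction with evaluation, with itself
and with substitution; for their proofs \cite{AO} refers to
\cite[Section~6.4]{Thesis}. These identities feed an induction on terms,
with a further calculation to permute the context under each binder. Much of
this work arises because $\D(s)\cdot t$ is interpreted by uncurrying,
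differentiating and currying the denotation of $s$, so that the context takes
part in every computation.

We keep the context out of the computations. Differential application is
composition with a single morphism $\dm:(A\Ra B)\times A\to(A\Ra B)$, just
as application is composition with $\ev$. Ordinary substitution then needs
no calculation. The derivatives of $\ev$ and $\dm$ take a few lines each,
and they are, summand for summand, the two difficult clauses of differential
substitution. The operator $\star$, its three identities and the
permutations are not needed. This replacement for the original proof
consists of Lemmas~\ref{lem:eps}, \ref{lem:ev}--\ref{lem:dd}
and~\ref{lem:subst}, and ends with Theorem~\ref{thm:typed}.

The statement in \cite{AO} goes further than a check of the rules can reach.
Conversion is defined on untyped terms, so two typed terms may be joined by
untypable ones, and one term may have many typing derivations.
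Section~\ref{sec:untyped} supplies this step, which is absent from the
original proof, and reaches the unrestricted statement in
Theorem~\ref{thm:main}. No lemma of \cite{AO} is assumed. In particular we
neither use nor reprove its results on canonical forms, confluence and
strong normalisation.

Calculating with variables is standard; compare the term logic of
\cite{BCS}. For differential categories, the reading of the currying axiom
as a property of $\ev$ appears in Manzyuk \cite[Proposition~3.6.1]{Man} and
in Cockett and Gallagher \cite{CG}, and it is our starting point. Ehrhard
and Walch \cite{EW} have recently treated finite differences in the
different setting of coherent differentiation.

\section{Cartesian Difference Categories}

An \emph{element} of an object $A$ is a morphism $a:X\to A$, with $X$
arbitrary. We write $f(a)$ for $f\circ a$ and $(a,b)$ for the pairing of two
elements with the same domain.

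\begin{defi}[\cite{AL}]
A \emph{Cartesian difference category} has finite products, and each hom-set
is a commutative monoid with an endomorphism $\eps$. The operations
$+,0,\eps$ commute with precomposition\footnote{The law
$\eps(g\circ f)=\eps(g)\circ f$ is part of the definition in \cite{AL}. It
is used, but not listed, in \cite{AO}.} and are computed componentwise on
pairs. Each $f:A\to B$ has a derivative $\partial f:A\times A\to B$.
Writing $\partial^2f(a,u,v,w)$ for $\partial(\partial f)((a,u),(v,w))$, the
axioms are:
\begin{itemize}[leftmargin=5em,itemsep=0pt]
\item[\ax0] $f(a+\eps u)=f(a)+\eps\,\partial f(a,u)$;
\item[\ax1] $\partial$ preserves $+$, $0$ and $\eps$;
\item[\ax2] $\partial f(a,u+v)=\partial f(a,u)+\partial f(a+\eps u,v)$ and
  $\partial f(a,0)=0$;
\item[\ax3] $\partial f(a,u)=f(u)$ if $f$ is an identity or a projection;
\item[\ax4] $\partial$ preserves pairing and maps to the terminal object;
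\item[\ax5] $\partial(g\circ f)(a,u)=\partial g(f(a),\partial f(a,u))$;
\item[\ax6] $\partial^2f(a,u,0,v)=\partial f(a+\eps u,v)$;
\item[\ax7] $\partial^2f(a,u,v,0)=\partial^2f(a,v,u,0)$.
\end{itemize}
\end{defi}

An identity that holds for all elements is an equality of morphisms out of a
product, as one sees by taking the elements to be projections. We may
therefore apply $\partial$ to it. To \emph{differentiate in $a$ along $u$}
is to do so in the direction with $u$ in coordinate $a$ and $0$ elsewhere.
By \ax1--\ax5, this operation $(-)'$ commutes with $+,0,\eps$ and pairing,
sends $a$ to $u$, sends expressions not involving $a$ to $0$, and satisfies
$f(e)'=\partial f(e,e')$.

The first identity below comes from \cite{AL}, and the second is a variant
of the identities that accompany it there.

\begin{lem}\label{lem:eps}
Every morphism $f$ satisfies
\[
\text{\textup{(i)}}\ \ \partial f(a,\eps u)=\eps\,\partial f(a,u),\qquad
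\text{\textup{(ii)}}\ \ \partial f(a+\eps^2v,w)=\partial f(a+\eps v,w).
\]
\end{lem}
\begin{proof}
By \ax0 for $\partial f$, followed by \ax2 and \ax6,
\[
\partial f(a,\eps u)=\partial f(a,0)+\eps\,\partial^2f(a,0,0,u)
=\eps\,\partial f(a,u).
\]
For (ii), put $g=\partial f$. By \ax6, $\partial g((a,0),(0,v))=g(a,v)$.
Differentiating in $v$ along $w$ gives
\[
\partial^2g((a,0),(0,v),0,(0,w))=\partial^2f(a,v,0,w).
\]
By \ax6 for $g$, the left side is $\partial^2f(a,\eps v,0,w)$. Now apply
\ax6 for $f$ to both sides.
\end{proof}

\section{Difference $\lambda$-Categories}

In a Cartesian closed category we write $f\at a$ for $\ev(f,a)$, so that
currying satisfies $(\Lambda h)(c)\at a=h(c,a)$. An identity between
expressions in $A\Ra B$ can be checked by applying both sides to a fresh
variable $a$.

\begin{defi}[\cite{AO}]
A \emph{difference $\lambda$-category} is a Cartesian difference category
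which is Cartesian closed, in which $\Lambda$ preserves $+,0,\eps$, and in
which
\[
\text{\axL}\qquad
\partial(\Lambda h)(c,v)\at a=\partial h((c,a),(v,0)).
\]
\end{defi}

The inverse of $\Lambda$ then preserves $+,0,\eps$ too, and hence so does
$(-)\at a$.

\begin{exa}[\cite{AL,AO}]\label{exa:ab}
Take abelian groups and arbitrary functions, with the pointwise group
structure on exponentials, $\eps f=f$ and $\partial f(a,u)=f(a+u)-f(a)$.
Each axiom follows by expanding both sides.
\end{exa}

\begin{defi}
The morphism $\dm:(A\Ra B)\times A\to(A\Ra B)$ is defined by currying:
\begin{equation}\label{eq:d}
\dm(f,u)\at a=\partial\ev((f,a),(0,u)).
\end{equation}
\end{defi}

Thus, if $f$ does not involve $a$, differentiating $f\at a$ in $a$ along $u$
gives $\dm(f,u)\at a$. For instance, $(\Lambda h)(c)\at a=h(c,a)$ yields
\begin{equation}\label{eq:dlam}
\dm((\Lambda h)(c),u)\at a=\partial h((c,a),(0,u)).
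\end{equation}

\begin{lem}[The derivative of $\ev$]\label{lem:ev}
$\partial\ev((f,a),(g,u))=\dm(f,u)\at a+g\at(a+\eps u)$.
\end{lem}
\begin{proof}
Since $\Lambda\ev=\id$, axiom \axL{} gives
\begin{equation}\label{eq:evlin}
\partial\ev((f,a),(g,0))=g\at a.
\end{equation}
Apply \ax2 to $(g,u)=(0,u)+(g,0)$.
\end{proof}

\begin{lem}\label{lem:laws}
The following hold in every difference $\lambda$-category.
\begin{enumerate}[(i),itemsep=0pt]
\item $\dm(-,u)$ preserves $+$, $0$ and $\eps$.
\item $\dm(f,0)=0$ and $\dm(f,\eps u)=\eps\,\dm(f,u)$.
\item $f\at(a+\eps u)=f\at a+\eps(\dm(f,u)\at a)$.
\item $\dm(\dm(f,u),v)=\dm(\dm(f,v),u)$.
\item $\dm(f,u+v)=\dm(f,u)+\dm(f,v)+\eps\,\dm(\dm(f,u),v)$.
\item $\eps^2u=\eps u$ for every morphism $u$.
\end{enumerate}
\end{lem}
\begin{proof}\leavevmode
\begin{enumerate}[(i),itemsep=0pt]
\item Differentiate the corresponding laws for $(-)\at a$ in $a$ along $u$.
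\item Apply \ax2 and Lemma~\ref{lem:eps}(i) to \eqref{eq:d}.
\item This is \ax0 for $\ev$ at $(f,a)$ along $(0,u)$.
\item Differentiating \eqref{eq:d} in $a$ along $v$ gives
  $\dm(\dm(f,u),v)\at a=\partial^2\ev((f,a),(0,u),(0,v),0)$, which is
  symmetric by \ax7.
\item By \ax2, $\dm(f,u+v)\at a=\dm(f,u)\at a+\dm(f,v)\at(a+\eps u)$. Use
  (iii) and (iv).
\item Let $\iota=\Lambda\pi_2$. By \eqref{eq:evlin},
  $\partial\ev((0,a),(\iota,0))=a$ for every $a$. Apply
  Lemma~\ref{lem:eps}(ii) to $\ev$ at the point $0$, with $v=(0,u)$ and
  $w=(\iota,0)$.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}[The derivative of $\dm$]\label{lem:dd}
\[
\partial\dm((f,e),(g,u))=\dm(f,u)+\dm(g,e+\eps u)+\eps\,\dm(\dm(f,e),u).
\]
\end{lem}
\begin{proof}
By \axL{} and \eqref{eq:d},
\[
\partial\dm((f,e),(g,u))\at a=\partial^2\ev((f,a),(0,e),(g,0),(0,u)).
\]
If $g=0$, the right side is $\dm(f,u)\at(a+\eps e)$ by \ax6. So
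Lemma~\ref{lem:laws}(iii),(iv) gives
\[
\partial\dm((f,e),(0,u))=\dm(f,u)+\eps\,\dm(\dm(f,e),u).
\]
If $u=0$, it is $\partial^2\ev((f,a),(g,0),(0,e),0)$ by \ax7. This is the
derivative of the left side of \eqref{eq:evlin} in $a$ along $e$, so
\[
\partial\dm((f,e),(g,0))=\dm(g,e).
\]
Apply \ax2 to $(g,u)=(0,u)+(g,0)$.
\end{proof}

\section{The Calculus and Its Simple Types}

This section only recalls definitions from \cite{AO}. Terms are given by
\[
s,t,e,u::=x\mid\lambda x.t\mid s\,t\mid\D(s)\cdot t\mid\eps t\mid s+t\mid0,
\]
up to renaming of bound variables, which are always chosen fresh.

\begin{defi}\label{def:eq}
\emph{Differential equivalence} $\sim_\eps$ is the congruence generated by
the following equations. First, $(+,0)$ is a commutative monoid and $\eps$
preserves $+$ and $0$. Second, each of $\lambda x.(-)$, $(-)\,e$ and
$\D(-)\cdot e$ preserves $+$, $0$ and $\eps$. Third,
\begin{align*}
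\D(s)\cdot0&\sim_\eps0,\\
\D(s)\cdot(\eps t)&\sim_\eps\eps(\D(s)\cdot t),\\
s\,(t+\eps e)&\sim_\eps s\,t+\eps((\D(s)\cdot e)\,t),\\
\D(\D(s)\cdot t)\cdot e&\sim_\eps\D(\D(s)\cdot e)\cdot t,\\
\D(s)\cdot(t+e)&\sim_\eps\D(s)\cdot t+\D(s)\cdot e
  +\eps(\D(\D(s)\cdot t)\cdot e),\\
\eps^2(\D(\D(s)\cdot t)\cdot e)&\sim_\eps\eps(\D(\D(s)\cdot t)\cdot e).
\end{align*}
\end{defi}

\begin{defi}\label{def:dsubst}
Write $t[u/x]$ for capture-avoiding substitution. For $x$ not free in $u$,
the \emph{differential substitution} $\ds{t}{u}$ sends $x$ to $u$ and other
variables to $0$, commutes with $\lambda y$, $+$, $0$ and $\eps$, and has
the two further clauses
\begin{align*}
\ds{(s\,e)}{u}&=\bigl(\D(s)\cdot\ds{e}{u}\bigr)\,e
  +\ds{s}{u}\;\bigl(e[x+\eps u/x]\bigr),\\
\ds{(\D(s)\cdot e)}{u}&=\D(s)\cdot\ds{e}{u}
  +\D\bigl(\ds{s}{u}\bigr)\cdot\bigl(e[x+\eps u/x]\bigr)
  +\eps\bigl(\D(\D(s)\cdot e)\cdot\ds{e}{u}\bigr).
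\end{align*}
\end{defi}

\begin{defi}
\emph{Conversion} $\approx$ is the congruence generated by $\sim_\eps$ and
the reductions
\[
(\beta)\quad(\lambda x.t)\,u\leadsto t[u/x],\qquad\qquad
(\partial)\quad\D(\lambda x.t)\cdot u\leadsto\lambda x.\ds{t}{u}.
\]
A \emph{rule} is one of these reductions or an equation of
Definition~\ref{def:eq}.
\end{defi}

In \cite{AO}, a $\sim_\eps$-class is reduced by reducing certain of its
representatives, and $\sim_{\beta\partial}$ is the resulting congruence on
classes. Any representatives of $\sim_{\beta\partial}$-related classes are
therefore related by $\approx$, and it suffices to prove soundness for
$\approx$.

\begin{defi}
Types are built from basic types by $\Ra$. Variables, abstractions and
applications are typed as usual. Every type contains $0$ and is closed under
$+$ and $\eps$. If $\Gamma\vdash s:\sigma\Ra\tau$ and
$\Gamma\vdash t:\sigma$, then $\Gamma\vdash\D(s)\cdot t:\sigma\Ra\tau$.
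A \emph{typed term} is a term together with a typing derivation.
\end{defi}

When $x$ and $u$ have the same type, the clauses for both substitutions act
on derivations and preserve types. So a typing of the left side of a rule
induces a typing of its right side, where for the preservation laws the left
side is the undistributed one. We call such a pair a \emph{typed instance}
of the rule.

\section{Semantics}

Fix a difference $\lambda$-category and an object for each basic type.
Function types are interpreted by exponentials and contexts by products.

\begin{defi}
For a typed term $\Gamma\vdash t:\tau$, define
$\sem t:\sem\Gamma\to\sem\tau$ as follows. Variables denote projections,
$\sem-$ commutes with $+,0,\eps$, and
\[
\sem{\lambda x.t}=\Lambda\sem t,\qquad
\sem{s\,t}=\ev(\sem s,\sem t),\qquad
\sem{\D(s)\cdot t}=\dm(\sem s,\sem t).
\]
\end{defi}

This is the interpretation of \cite{AO}. There the last clause reads
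$\Lambda(\partial h(\id,(0,\sem t\circ\pi_1)))$, where $\sem s=\Lambda h$,
and the two agree by \eqref{eq:dlam}. By induction on $t$, the value
$\sem t(\rho)$ is unchanged when unused variables are added to $\Gamma$ and
corresponding coordinates to $\rho$.

\begin{lem}[Substitution]\label{lem:subst}
Let $\Gamma\vdash t:\tau$ and $\Gamma\vdash u:\sigma$, with $x:\sigma$ in
$\Gamma$. Let $\rho$ be an element of $\sem\Gamma$, put $c=\sem u(\rho)$,
and let $v$ have $c$ in coordinate $x$ and $0$ elsewhere. Then
\begin{enumerate}[(i),itemsep=0pt]
\item $\sem{t[u/x]}(\rho)=\sem t(\rho[x:=c])$;
\item $\sem{\ds{t}{u}}(\rho)=\partial\sem t(\rho,v)$, if $x$ is not free in
  $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts are inductions on $t$. In (i), variables are immediate, and every
other constructor except $\lambda$ is an operation on the values of its
subterms at $\rho$. For $\lambda y.s$, apply both sides to $a$ and use the
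hypothesis at $(\rho,a)$. The cases of (ii) are as follows.
\begin{itemize}
\item Variables follow from \ax3 and \ax5, and $+,0,\eps$ from \ax1.
\item For $t=\lambda y.s$, the hypothesis and \axL{} give
\[
\sem{\lambda y.\ds{s}{u}}(\rho)\at a
=\partial\sem s((\rho,a),(v,0))
=\partial\sem t(\rho,v)\at a.
\]
\item For $t=s\,e$ or $t=\D(s)\cdot e$, put $f=\sem s(\rho)$,
$f'=\partial\sem s(\rho,v)$, $b=\sem e(\rho)$ and
$b'=\partial\sem e(\rho,v)$. By hypothesis, $\ds{s}{u}$ and $\ds{e}{u}$ have
values $f'$ and $b'$. By (i) and \ax0, $e[x+\eps u/x]$ has value
$\sem e(\rho+\eps v)=b+\eps b'$. The two clauses of
Definition~\ref{def:dsubst} thus have values
\[
\dm(f,b')\at b+f'\at(b+\eps b'),\qquad
\dm(f,b')+\dm(f',b+\eps b')+\eps\,\dm(\dm(f,b),b').
\]
By Lemmas~\ref{lem:ev} and~\ref{lem:dd} these are
$\partial\ev((f,b),(f',b'))$ and $\partial\dm((f,b),(f',b'))$. In each case
this is $\partial\sem t(\rho,v)$ by the chain rule.\qedhere
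\end{itemize}
\end{proof}

\begin{thm}[Soundness of typed conversion]\label{thm:typed}
The two sides of a typed instance of a rule have the same denotation. Hence
so do typed terms joined by a chain of such instances, applied to subterms
in either direction.
\end{thm}
\begin{proof}
The first group of equations in Definition~\ref{def:eq} holds in every
hom-set. The second holds because $\Lambda$, $(-)\at a$ and $\dm(-,u)$
preserve $+,0,\eps$. The third is Lemma~\ref{lem:laws}(ii)--(vi). For the
reductions, put $c=\sem u(\rho)$. Lemma~\ref{lem:subst} and \eqref{eq:dlam}
give
\begin{align*}
\sem{(\lambda x.t)\,u}(\rho)&=\sem t(\rho,c)=\sem{t[u/x]}(\rho),\\
\sem{\D(\lambda x.t)\cdot u}(\rho)\at a
&=\partial\sem t((\rho,a),(0,c))=\sem{\lambda x.\ds{t}{u}}(\rho)\at a.
\end{align*}
The last claim holds because the interpretation is compositional.
\end{proof}

\section{Conversions through Untyped Terms}\label{sec:untyped}

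We now remove the requirement that the chain be typed. The usual method is
to replace a conversion by two reductions to a common term. The following
example shows why we do not rely on it.

\begin{rem}
The terms $\eps y$ and $\eps^2y$ contain no redex and are not differentially
equivalent, yet they are convertible. To separate them, map terms to
$\mathbb N[X]$ additively, sending variables to $1$, $\eps$ to
multiplication by $X$, and abstractions and both kinds of application to
$0$. This respects $\sim_\eps$. To convert them, compute
\[
\D(\lambda x.x\,(x\,0))\cdot(\lambda w.y)\approx
r:=\lambda x.\bigl((\D(x)\cdot y)\,(x\,0)+y\bigr),\qquad
\D(r)\cdot(\lambda w.w)\approx\lambda x.y.
\]
The last equation of Definition~\ref{def:eq} gives
$\eps^2\lambda x.y\approx\eps\lambda x.y$, and we apply both sides to $0$.
\end{rem}

Instead we approximate untyped terms by typed ones, using the finite stages
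of Scott's $D_\infty$ construction \cite{Scott} in the manner of Wadsworth
\cite{Wad}, with $0$ as the undefined value. Convertible typed terms will
approximate each other, and approximation will be antisymmetric because the
syntax has no subtraction. The role of such positivity is familiar from the
algebraic $\lambda$-calculus \cite{Vaux,KV}.

\begin{defi}
Let $s,t$ be typed terms with the same context and type. Write $s\equiv t$
if they have the same denotation in every model. Write $s\preceq t$ if $s$
results from $t$ by replacing some subterms, possibly none, by $0$. Let
$\le$ be the preorder generated by $\equiv$ and $\preceq$.
\end{defi}

All three relations are preserved by the term constructors and by
substitution. The relation $\equiv$ contains the $\eta$-law and, by
Theorem~\ref{thm:typed}, all typed instances of the rules.

\subsection{Normal Forms and Antisymmetry}

Call $s\,u$ and $\D(s)\cdot u$ the \emph{eliminations} of $s$ with argument
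$u$. Let $\to$ rewrite one subterm of a typed term by $(\beta)$, by
$(\partial)$, or by distributing an elimination of $s_1+s_2$ or $\eps s$.
Define \emph{neutral} terms $m$ and \emph{normal} terms $t$ by
\[
m::=x\mid0\mid m\,t\mid\D(m)\cdot t,\qquad
t::=m\mid\lambda x.t\mid\eps t\mid t+t.
\]
The \emph{head} of a neutral term is the variable or $0$ with which it
begins. A term \emph{normalises} if some $\to$-sequence takes it to a normal
term. The next proof is the standard induction on types; compare \cite{JM}.

\begin{lem}\label{lem:wn}
Every typed term normalises.
\end{lem}
\begin{proof}
We prove by induction on $\sigma$ that, for all normal $u:\sigma$,
\begin{enumerate}[(a),itemsep=0pt]
\item $t[u/x]$ and, when defined, $\ds{t}{u}$ normalise, for normal $t$ and
  $x:\sigma$;
\item $s\,u$ and $\D(s)\cdot u$ normalise, for normal $s:\sigma\Ra\tau$.
\end{enumerate}
The lemma follows from (b) by induction on terms.

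Call a term \emph{inert} if it rewrites to a combination of neutral terms by
$+$ and $\eps$. By distribution, an elimination of an inert term with a
normalising argument is inert. We prove (a) by induction on $t$, adding the
claim that both results are inert if $t$ is neutral with head other than
$x$. The only case that is not immediate is an elimination of a neutral $m$
with argument $e:\sigma'$. Both results are then built by $+$, $\eps$ and
iterated eliminations from the functions $m$, $m[u/x]$, $\ds{m}{u}$ and the
arguments $e$, $e[u/x]$, $e[x+\eps u/x]$, $\ds{e}{u}$. All of these
normalise by hypothesis. If the head of $m$ is $x$, then $\sigma'$ is
smaller than $\sigma$, and (b) for $\sigma'$ applies. Otherwise the three
functions are inert, and so are the results.

We prove (b) by induction on $s$. If $s$ is neutral, its eliminations are
normal. If it is an abstraction, reduce and use (a). Otherwise distribute.
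\end{proof}

\begin{lem}\label{lem:anti}
If $s\le t$ and $t\le s$, then $s\equiv t$.
\end{lem}
\begin{proof}
We construct a real weight $|t|$, invariant under $\equiv$, such that
\begin{equation}\label{eq:weight}
s\preceq t\ \text{ implies }\ |s|\le|t|,
\text{ with equality only if }s\equiv t.
\end{equation}
Along a cycle of $\equiv$ and $\preceq$ steps the weight is then constant,
so every step is in $\equiv$.

Interpret all basic types by $\mathbb R$ in Example~\ref{exa:ab}. Following
the pattern of normalisation by evaluation \cite{BS}, define additive maps
$\up:\mathbb R\to\sem\tau$ and $\dn:\sem\tau\to\mathbb R$. They are
identities at basic types, and at function types
\[
\up(r)(a)=\up\bigl(r\,2^{\dn(a)-1}\bigr),\qquad \dn(f)=\dn(f(\up1)).
\]
Induction on types gives $\dn(\up r)=r$. In this model
$\dm(f,u)(a)=f(a+u)-f(a)$, so additivity gives
$\dm(\up r,u)=\up(r(2^{\dn(u)}-1))$. Let $|t|=\dn(\sem t(\rho))$, where
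every coordinate of $\rho$ is $\up1$. By induction a neutral term $m$ has
value $\up|m|$, and on normal terms
\begin{gather*}
|x|=1,\qquad|0|=0,\qquad|\lambda x.t|=|\eps t|=|t|,\qquad|s+t|=|s|+|t|,\\
|m\,t|=|m|\,2^{|t|-1},\qquad|\D(m)\cdot t|=|m|\,(2^{|t|}-1).
\end{gather*}
It follows by induction that a normal $t$ has $|t|\ge0$, and that $|t|=0$
only if $t\equiv0$.

Suppose $s\preceq t$ with $t$ normal, so that $s$ is normal too. We prove
\eqref{eq:weight} by induction on $t$. The case $s=0$ has just been done.
Otherwise $s$ and $t$ have the same outer constructor, and the formulas give
$|s|\le|t|$. If $|s|=|t|=0$, then $s\equiv0\equiv t$. If $|s|=|t|>0$, the
formulas force corresponding immediate subterms to have equal weights, and
the hypothesis gives $s\equiv t$.

By Lemma~\ref{lem:wn}, it remains to show that $s\preceq t\to t'$ implies
$s\equiv s'\preceq t'$ for some $s'$. If the redex lies in a subterm
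replaced by $0$, take $s'=s$. If its function part is replaced by $0$, the
corresponding elimination in $s$ is $\equiv0$, and we replace it by $0$.
Otherwise $s$ has a redex of the same kind in the same place, and we
contract it. The result is $\preceq t'$ because both substitutions are
monotone for $\preceq$ in both arguments: they send $0$ to $0$, and their
other clauses are built from term constructors and substitutions into
subterms.
\end{proof}

\subsection{Encoding the Untyped Calculus}

A morphism $g$ is \emph{linear} if $\partial g(a,u)=g(u)$. Linear morphisms
are closed under composition, and they preserve $+,0,\eps$ by \ax2 and
Lemma~\ref{lem:eps}(i). Define $h\Ra g$ by
$(h\Ra g)(f)\at a=g(f\at h(a))$. If $g$ and $h$ are linear, differentiating
this identity in $f$ and using \eqref{eq:evlin} shows that $h\Ra g$ is
linear. Differentiating it in $a$ shows that
\begin{equation}\label{eq:nat}
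\dm((h\Ra g)(f),u)=(h\Ra g)(\dm(f,h(u))).
\end{equation}
We use the same notation for \emph{operators}, meaning typed terms in one
variable. Here $g(t)$ is substitution, $(h\Ra g)(f)$ is
$\lambda x.g(f\,h(x))$, and linear means linear in every model. By
Lemma~\ref{lem:subst} and the chain rule, linear operators commute with
differential substitution up to $\equiv$.

Fix a basic type $o$, and put $U_0=o$ and $U_{n+1}=U_n\Ra U_n$. Define
operators $i_n:U_n\to U_{n+1}$ and $p_n:U_{n+1}\to U_n$ by
\[
i_0(a)=\lambda x.a,\qquad p_0(f)=f\,0,\qquad
i_{n+1}=p_n\Ra i_n,\qquad p_{n+1}=i_n\Ra p_n.
\]
They are linear, the first two by \axL{} and \eqref{eq:evlin}. Omitting
subscripts, we have
\[
p(i(a))\equiv a,\qquad i(p(f))\le f
\]
by induction on $n$, starting for the inequality from
$\lambda x.f\,0\preceq\lambda x.f\,x\equiv f$.

\begin{defi}
For an untyped term $t$ and $n\ge1$, the typed term $t_n:U_n$ has all its
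free variables of type $U_n$. The translation fixes variables, commutes with
$+,0,\eps$, and has the clauses
\[
(\lambda x.t)_n=p(\lambda x.t_n),\qquad
(s\,t)_n=i(s_n\;p(t_n)),\qquad
(\D(s)\cdot t)_n=\D(s_n)\cdot p(t_n).
\]
With $n$ understood, let $t^+$ be $t_{n+1}$ with $i(x)$ substituted for each
free variable $x$. Write $s\lhd t$ if $s_n\le p(t^+)$ for all $n\ge1$, or
equivalently $i(s_n)\le t^+$ for all $n\ge1$.
\end{defi}

The definition of $i$ and \eqref{eq:nat} give
\begin{equation}\label{eq:alt}
(s\,t)_n\equiv i(s_n)\;t_n,\qquad
(\D(s)\cdot t)_n\equiv p\bigl(\D(i(s_n))\cdot t_n\bigr).
\end{equation}

\begin{lem}\label{lem:step}
If $t$ results from $s$ by applying one rule to a subterm, in either
direction, then $s\lhd t$.
\end{lem}
\begin{proof}
We first show that all constructors preserve $\lhd$. We have $x\lhd x$, and
$+,0,\eps$ follow from linearity of $p$. If $s\lhd s'$, then
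\begin{equation}\label{eq:abs}
\lambda x.s_n\le\lambda x.p(s'^+)\equiv(\lambda x.s')^+,
\end{equation}
and applying $p$ settles abstraction. Next, if $f$ is an untyped term, $F$
is a typed term with $F\le f^+$, and $u\lhd u'$, then monotonicity gives
\begin{equation}\label{eq:elim}
F\,u_n\le p\bigl((f\,u')^+\bigr),\qquad
p(\D(F)\cdot u_n)\le p\bigl((\D(f)\cdot u')^+\bigr).
\end{equation}
When $s\lhd f$, taking $F=i(s_n)$ settles both eliminations by
\eqref{eq:alt}. In particular $\lhd$ is reflexive, so $s\lhd t$ holds
whenever $s_n\le t_n$ for all $n$. It remains to treat rules applied at the
root.
\begin{itemize}
\item The translation only inserts the operators $i$ and $p$, which preserve
$+,0,\eps$. After moving these operators past $+,0,\eps$, each equation of
Definition~\ref{def:eq} becomes a typed instance of itself, with $p$ on the
arguments and possibly $i$ or $p$ applied to both sides. So $s_n\equiv t_n$.

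\item Clearly $(b[u/x])_n=b_n[u_n/x]$. Since $i$ and $p$ also commute with
differential substitution, induction on $b$ gives
$(\ds{b}{u})_n\equiv\ds{b_n}{u_n}$, each clause becoming the same clause in
the same way. Put $F=\lambda x.b_n$. By Theorem~\ref{thm:typed}, the reducts
of $(\lambda x.b)\,u$ and $\D(\lambda x.b)\cdot u$ therefore translate, up
to $\equiv$, to
\[
F\,u_n\qquad\text{and}\qquad p(\D(F)\cdot u_n).
\]
By \eqref{eq:alt}, the redexes translate to the same expressions with
$i(p(F))\le F$ in place of $F$. Hence redex $\lhd$ reduct. Conversely,
$F\le(\lambda x.b)^+$ by \eqref{eq:abs}, so \eqref{eq:elim} gives reduct
$\lhd$ redex.\qedhere
\end{itemize}
\end{proof}

We now read the translations back at a prescribed type. Let $\sigma$ be
built from $o$ alone, and let $n$ be at least its height as a tree, where
$o$ has height $0$. Define linear operators $E^n_\sigma:\sigma\to U_n$ and
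$P^n_\sigma:U_n\to\sigma$. For $\sigma=o$ they are the $n$-fold composites
of $i$ and of $p$, and
\[
E^{n+1}_{\sigma\Ra\tau}=P^n_\sigma\Ra E^n_\tau,\qquad
P^{n+1}_{\sigma\Ra\tau}=E^n_\sigma\Ra P^n_\tau.
\]
Induction on the type gives
\begin{equation}\label{eq:EP}
P^n\circ E^n\equiv\id,\qquad E^{n+1}\equiv i\circ E^n,\qquad
P^{n+1}\equiv P^n\circ p.
\end{equation}
Fix $\Gamma$ and $\tau$ built from $o$. For an untyped $t$ and large $n$,
let $\hat t$ be $t_n$ with $E^n(x)$ substituted for each variable $x$ of
$\Gamma$ and $0$ for every other free variable. Put
$t^{[n]}=P^n_\tau(\hat t)$, so that $\Gamma\vdash t^{[n]}:\tau$. This
construction uses no typing of $t$. By \eqref{eq:EP} and $i(0)\equiv0$,
\begin{equation}\label{eq:shift}
s\lhd t\quad\text{implies}\quad s^{[n]}\le t^{[n+1]}.
\end{equation}

\begin{lem}\label{lem:read}
Let $\Gamma\vdash t:\tau$ be a normal typed term whose only basic type is
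$o$. Then $t^{[n]}\equiv t$ for all large $n$.
\end{lem}
\begin{proof}
Let $n$ exceed the heights of all types in the derivation. We show together,
for all contexts, that $\hat m\equiv E^n(m)$ for neutral $m$ and
$P^n(\hat t)\equiv t$ for normal $t$. For a neutral term the first claim
implies the second. Variables are immediate, and $+,0,\eps$ follow from
linearity. For the eliminations of $m$ we have
$i(\hat m)\equiv E^{n+1}(m)=(P^n\Ra E^n)(m)$. So \eqref{eq:alt} and
\eqref{eq:nat} give
\begin{align*}
\widehat{m\,t}&\equiv E^n(m\;P^n(\hat t))\equiv E^n(m\,t),\\
\widehat{\D(m)\cdot t}&\equiv p\bigl(E^{n+1}(\D(m)\cdot P^n(\hat t))\bigr)
\equiv E^n(\D(m)\cdot t).
\end{align*}
For abstraction, $P^n\circ p\equiv P^{n+1}=E^n\Ra P^n$ gives
$P^n(\widehat{\lambda x.t})\equiv\lambda x.P^n(\hat t)\equiv\lambda x.t$.
\end{proof}

\subsection{Soundness}

\begin{thm}[Soundness]\label{thm:main}
Let $\Gamma\vdash s:\tau$ and $\Gamma\vdash t:\tau$ by any derivations. If
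$s\approx t$, then $\sem s=\sem t$ in every difference $\lambda$-category,
for every interpretation of the basic types. In particular this holds when
$s\sim_\eps t$, and when $s,t$ represent $\sim_{\beta\partial}$-related
classes.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:wn} and Theorem~\ref{thm:typed}, we may assume that $s$
and $t$ are normal. Let $s^\circ,t^\circ$ result from replacing every basic
type in their derivations by $o$. If the untyped conversion has $k$ steps,
then Lemma~\ref{lem:step}, \eqref{eq:shift} and Lemma~\ref{lem:read} give,
for large $n$,
\[
s^\circ\equiv s^{[n]}\le t^{[n+k]}\equiv t^\circ.
\]
By symmetry and Lemma~\ref{lem:anti}, $s^\circ\equiv t^\circ$.

To restore the basic types, take the given model and, for the terms
$s^\circ,t^\circ$, interpret $o$ as the product of the objects assigned to
the finitely many basic types in the two derivations. Each factor has a
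linear injection $j$, which pads with zeros, and a linear projection $q$.
Extend them to linear maps $j:\sem\sigma\to\sem{\sigma^\circ}$ and
$q:\sem{\sigma^\circ}\to\sem\sigma$ by taking $q\Ra j$ and $j\Ra q$ at
function types. Then $q\circ j=\id$, and the definitions and \eqref{eq:nat}
give
\[
j(f)\at a=j(f\at q(a)),\qquad
\dm(j(f),a)=j(\dm(f,q(a))),\qquad
q(g)\at a=q(g\at j(a)).
\]
These are the cases of application, differential application and abstraction
in a simultaneous induction showing that
$\sem{m^\circ}(j\rho)=j(\sem m(\rho))$ for neutral $m$ and
$q(\sem{e^\circ}(j\rho))=\sem e(\rho)$ for normal $e$, where $j$ acts on
each coordinate of $\rho$. The other cases follow from linearity and
$q\circ j=\id$. Hence
\[
\sem s(\rho)=q(\sem{s^\circ}(j\rho))=q(\sem{t^\circ}(j\rho))=\sem t(\rho).
\qedhere
\]
\end{proof}

Taking $s$ and $t$ to be the same term shows that the denotation of a
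judgement does not depend on its derivation.

\section{Conclusions and Future Work}

The rules of the difference $\lambda$-calculus are sound for two reasons:
its equations are the axioms of a difference category specialised to $\ev$,
and differential substitution records the derivatives of $\ev$ and $\dm$.
Passing through untypable terms creates no further equalities between
denotations.

The law $\eps^2=\eps$ holds in every model and is derivable by conversion,
but it is not part of differential equivalence. It would be natural to add
it there and to study the rewriting theory of the resulting calculus. The
completeness conjecture of \cite{AO} is not addressed here.

\begin{thebibliography}{99}\small

\bibitem{Thesis} M.~Alvarez-Picallo.
\emph{Change actions: from incremental computation to discrete derivatives}.
DPhil thesis, University of Oxford, 2020. arXiv:2002.05256.

\bibitem{AL} M.~Alvarez-Picallo and J.-S.~P. Lemay.
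Cartesian difference categories.
\emph{Log. Methods Comput. Sci.} 17(3):23, 2021.
See also the extended report, arXiv:2002.01091.

\bibitem{AO} M.~Alvarez-Picallo and C.-H.~L. Ong.
The difference $\lambda$-calculus: a language for difference categories.
arXiv:2011.14476, 2020. Extended version of FSCD 2020, LIPIcs 167,
32:1--32:21.

\bibitem{BS} U.~Berger and H.~Schwichtenberg.
An inverse of the evaluation functional for typed $\lambda$-calculus.
In \emph{LICS}, 1991.

\bibitem{BCS} R.~F. Blute, J.~R.~B. Cockett and R.~A.~G. Seely.
Cartesian differential categories.
\emph{Theory Appl. Categ.} 22:622--672, 2009.

\bibitem{BEM} A.~Bucciarelli, T.~Ehrhard and G.~Manzonetto.
Categorical models for simply typed resource calculi.
\emph{Electron. Notes Theor. Comput. Sci.} 265, 2010.

\bibitem{CG} J.~R.~B. Cockett and J.~D. Gallagher.
Categorical models of the differential $\lambda$-calculus.
\emph{Math. Structures Comput. Sci.} 29, 2019.

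\bibitem{ER} T.~Ehrhard and L.~Regnier.
The differential lambda-calculus.
\emph{Theoret. Comput. Sci.} 309, 2003.

\bibitem{EW} T.~Ehrhard and A.~Walch.
Coherent differentiation with a monoid of degrees: derivatives, Taylor
expansion, finite differences\dots{} arXiv:2610.29874, 2026.

\bibitem{JM} F.~Joachimski and R.~Matthes.
Short proofs of normalization for the simply-typed $\lambda$-calculus,
permutative conversions and G\"odel's T.
\emph{Arch. Math. Logic} 42, 2003.

\bibitem{KV} A.~Kerinec and L.~Vaux Auclair.
The algebraic $\lambda$-calculus is a conservative extension of the ordinary
$\lambda$-calculus. arXiv:2305.01067, 2023.

\bibitem{Man} O.~Manzyuk.
Tangent bundles in differential $\lambda$-categories.
arXiv:1202.0411, 2012.

\bibitem{Scott} D.~Scott.
Continuous lattices.
In \emph{Toposes, Algebraic Geometry and Logic}, Lecture Notes in
Mathematics 274, 1972.

\bibitem{Vaux} L.~Vaux.
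The algebraic lambda calculus.
\emph{Math. Structures Comput. Sci.} 19, 2009.

\bibitem{Wad} C.~P. Wadsworth.
The relation between computational and denotational properties for Scott's
$D_\infty$-models of the lambda-calculus.
\emph{SIAM J. Comput.} 5, 1976.

\end{thebibliography}
\end{document}
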